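\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Jo}{\mathsf{J}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mDc}{\mathcal{D}_{\rm cal}}
\newcommand{\MUR}{\mathrm{MUR}}
\newcommand{\PUR}{\mathrm{PUR}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Measurement uncertainty relations: exact error regions\\ for three and more qubit observables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Incompatible observables can be measured together only approximately, and the attainable combinations of worst-case errors form their \emph{error region}. For sharp qubit observables this region is known for pairs, and for triples in which one Bloch vector is perpendicular to the other two. Here we determine the metric error region, with its optimal joint measurements, for \emph{every} triple and for \emph{any number} of coplanar observables. We also prove that $n$ observables with Gram matrix $G$ obey $\sum_i\lambda_id_i\ge\tr\sqrt{\Lambda G\Lambda}-\norm{\lambda}$, where the $d_i$ are the errors and $\Lambda=\diag(\lambda_i)$ is any matrix of positive weights, and we decide exactly when this bound is attained. For $n=2$ it is the known optimal tradeoff. A further closed-form bound is exact on an open set of non-coplanar qubit families of each size $n\ge3$. Finally, we show that the calibration error region coincides with the preparation uncertainty region precisely when the outcomes can be labelled so that no two Bloch vectors form an obtuse angle.
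\end{abstract}

\tableofcontents

\section{Introduction}

Heisenberg's paper of 1927 \cite{H27} left behind two quantitative questions. One asks how narrow the distributions of noncommuting observables can be in a common state. The other asks how accurately a single device can imitate measurements of all of them. The second question became tractable once error was defined as a worst-case distance between outcome statistics \cite{BLWcoll}. Its full answer, for a given family of target observables, is the \emph{error region}: the set of all combinations of errors that some joint measurement achieves.

For two sharp qubit observables the answer is known. The best bound on the sum of the \emph{metric errors} was found in \cite{BH2008,BLW2014}, and the whole tradeoff curve by Yu and Oh \cite{YuOh2014}. Bullock and Busch \cite{BB} interpreted this curve in terms of unsharpness, determined the region for the \emph{calibration error}, and showed that for perpendicular Bloch vectors both regions agree with a preparation uncertainty region. Their paper is our starting point.

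For more than two qubit observables, the exact regions known to us all depend on orthogonality. Reardon-Smith \cite{RS} treated three mutually perpendicular Bloch vectors. Cai and Yu treated pairwise anticommuting families, as well as pairs in any finite dimension \cite{CY1}, and then triples in which one observable anticommutes with the other two \cite{CY2}. In these cases a symmetry decouples the perpendicular directions, whereas a general triple has no such symmetry. Supporting hyperplanes of error regions can be computed by semidefinite programming \cite{SRW}. Analytic bounds for general triples are available for a different quantity, in which the errors are added on a common state before maximising \cite{Qin,Yu3}. Exact compatibility of unbiased binary qubit observables is well understood \cite{Busch86,PG,YuOh2013,GU,Yoshino}, but a compatibility criterion does not by itself locate the best compatible approximation.

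The purpose of this paper is to remove the orthogonality assumptions. Sections \ref{sec:prelim} and \ref{sec:err} fix the setting and the error measures, and Section \ref{sec:ajm} reduces the problem to Euclidean geometry by standard means. In Section \ref{sec:gen} we derive an optimality criterion for any number of targets. From it we obtain a closed-form uncertainty relation, together with a necessary and sufficient condition for its tightness (Theorem \ref{thm:root}).

The two main results follow. Section \ref{sec:three} solves the problem for three non-coplanar observables (Theorem \ref{thm:three}). Three kinds of optimal measurement occur, one of which is absent from the geometries solved before. Section \ref{sec:plane} solves it for any number of coplanar observables, in elementary functions (Theorem \ref{thm:plane}), and extends the solution to an open set of non-coplanar families (Proposition \ref{prop:prism}). Together the two theorems cover all triples.

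In Section \ref{sec:cal} we turn to the calibration error and determine when its region equals the preparation uncertainty region. Section \ref{sec:test} explains how the relations could be tested, and Section \ref{sec:disc} summarises the results and their limits.

\section{Preliminaries}\label{sec:prelim}

We work in a finite-dimensional Hilbert space and identify a $\pm1$-valued observable with its first moment operator $C$, so that its effects are $\frac12(I\pm C)$. It is sharp if $C^2=I$. Observables $C_1,\dots,C_n$ are \emph{compatible} if there is a POVM $\Jo$ on $\{\pm1\}^n$ with $C_i=\sum_ss_i\Jo(s)$.

The targets are $n\ge2$ sharp qubit observables $A_i=a_i\cdot\sigma$ with pairwise non-collinear unit Bloch vectors. The only property we use is
\begin{equation}\label{eq:cliff}
A_iA_j+A_jA_i=2g_{ij}I,\qquad g_{ii}=1,\qquad |g_{ij}|<1\quad(i\ne j).
\end{equation}
The results therefore hold in any finite dimension for selfadjoint operators satisfying \eqref{eq:cliff}. Indeed, $(\sum_iu_iA_i)^2=(u^TGu)I$ with $G=(g_{ij})$, so $G$ is the Gram matrix of unit vectors $a_i$ spanning a Euclidean space $V$. The assignment $a_i\mapsto A_i$ extends to a linear map $\Gamma$ on $V$ with
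\begin{equation}\label{eq:gamma}
\Gamma(v)\Gamma(v')+\Gamma(v')\Gamma(v)=2(v\cdot v')I .
\end{equation}
For a qubit, $\Gamma(v)=v\cdot\sigma$ and $V$ is $\R^3$ or a plane.

A tuple $x=(x_1,\dots,x_n)$ of vectors in $V$ is regarded as the matrix with columns $x_i$. Thus $xs=\sum_is_ix_i$ and $G=a^Ta$. We write $\langle x,c\rangle=\sum_ix_i\cdot c_i$. The set $\Omega$ of \emph{sign patterns} contains one member of each pair $\pm s$ in $\{\pm1\}^n$, and the choice of that member never matters.

\section{Measures of approximation error}\label{sec:err}

We use the metric error and the calibration error with the normalisation of \cite{BB}. For binary observables they read
\begin{equation}
\mD(C,A)=\max_\rho\bigl|\tr\rho(A-C)\bigr|=\norm{A-C},\qquad
\mDc(C,A)=\max_{\rho:\,A\rho=\pm\rho}\bigl|\tr\rho(A-C)\bigr| .
\end{equation}
The first compares the statistics on all states, the second only on eigenstates of the target. The corresponding squared Wasserstein-2 errors are $2\mD$ and $2\mDc$ \cite{BLW2014,BB}, so our results apply to those measures as well.

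\section{Approximate joint measurements of several observables}\label{sec:ajm}

\subsection{Error regions}

The metric error region $\MUR$ is the set of $d\in[0,\infty)^n$ for which there are compatible observables, biased or not, with $\mD(C_i,A_i)\le d_i$ for all $i$. The region $\MUR_{\rm cal}$ is defined in the same way. Replacing the $i$th output by a constant with increasing probability moves the $i$th error continuously to $2$ and leaves the others unchanged. Hence the error tuples attained exactly are the points of these regions in $[0,2]^n$.

\subsection{Reduction to random sharp measurements}

Let $K$ be the set of tuples $c$ of the form
\begin{equation}\label{eq:K}
c_i=\sum_{s\in\Omega}p_s\,s_i\,m_s,\qquad p_s\ge0,\quad\sum_sp_s=1,\quad m_s\in V,\quad\norm{m_s}\le1 .
\end{equation}
It is a linear image of $\{(z_s):\sum_s\norm{z_s}\le1\}$, so it is compact and convex. Its support function is
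\begin{equation}\label{eq:h}
h(x):=\max_{c\in K}\langle x,c\rangle=\max_{s\in\Omega}\norm{xs}=\max_{\norm m=1}\sum_i|m\cdot x_i| .
\end{equation}
For qubits, membership of $K$ is the compatibility criterion of \cite{GU}, and tuples with $h(x)\le1$ are incompatibility witnesses in the sense of \cite{BN}. The next lemma combines the familiar removal of bias \cite{BH2008,Yu3} with the trace argument used for anticommuting observables \cite{KHF,CY1}.

\begin{lemma}\label{lem:red}
For $c\in K$ the observables $\Gamma(c_i)$ are compatible, with metric errors $\norm{a_i-c_i}$ and calibration errors $1-a_i\cdot c_i$. For every compatible family $C_1,\dots,C_n$ there is a $c\in K$ for which none of these errors exceeds the corresponding error of $C_i$.
\end{lemma}

A joint observable for the first claim is
\begin{equation}\label{eq:J}
\Jo(\pm s)=\tfrac12p_s\bigl(I\pm\Gamma(m_s)\bigr),\qquad s\in\Omega .
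\end{equation}
The error values follow from \eqref{eq:gamma}, which gives $\norm{\Gamma(v)}=\norm v$, and $\tr\rho\,\Gamma(c_i)=\pm a_i\cdot c_i$ whenever $A_i\rho=\pm\rho$.

For the second claim, let $\Jo$ be any joint observable of the $C_i$ and let $\tr_0$ be the normalised trace. Define $z_s\in V$ for $s\in\{\pm1\}^n$ by $v\cdot z_s=\tr_0[\Gamma(v)\Jo(s)]$, so that $\norm{z_s}\le\tr_0\Jo(s)$. Then $c_i=\sum_{s\in\Omega}s_i(z_s-z_{-s})$ has the form \eqref{eq:K} with $p_s=\tr_0[\Jo(s)+\Jo(-s)]$, and
\[
v\cdot(a_i-c_i)=\tr_0\bigl[\Gamma(v)(A_i-C_i)\bigr]\qquad(v\in V).
\]
This gives $\norm{a_i-c_i}\le\norm{A_i-C_i}$. Taking $v=a_i$ and evaluating the trace in an eigenbasis of $A_i$ gives $1-a_i\cdot c_i\le\mDc(C_i,A_i)$. \qed

\section{Metric error region: any number of observables}\label{sec:gen}

\subsection{The optimality criterion}

By Lemma \ref{lem:red}, $\MUR$ is closed, convex and stable under increasing any coordinate. As in \cite{SRW}, we describe it by supporting hyperplanes. For a \emph{weight} $\lambda\in(0,\infty)^n$ put $\Lambda=\diag(\lambda_i)$ and
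\begin{equation}
E(\lambda)=\min_{c\in K}\sum_i\lambda_i\norm{a_i-c_i}.
\end{equation}
Then $d\in\MUR$ if and only if $\sum_i\lambda_id_i\ge E(\lambda)$ for all weights; the inequalities with some $\lambda_i=0$ follow by continuity. We call a minimiser $\lambda$-\emph{optimal}, and we call $c$ \emph{optimal} if it is $\lambda$-optimal for some weight. Listing the optimal tuples with their weights thus determines the region.

For every $c\in K$ and every tuple $x$ with $\norm{x_i}\le\lambda_i$ we have
\begin{equation}\label{eq:weak}
\sum_i\lambda_i\norm{a_i-c_i}\ \ge\ \langle x,a-c\rangle\ \ge\ \langle x,a\rangle-h(x).
\end{equation}
Because the targets are sharp, the case of equality is quite rigid.

\begin{proposition}\label{prop:opt}
A tuple $c$ is $\lambda$-optimal if and only if, after multiplying $\lambda$ by a suitable positive constant, there are a tuple $x$ with $\norm{x_i}=\lambda_i$ and $h(x)=1$, a probability distribution $p$ supported on $\{s\in\Omega:\norm{xs}=1\}$, and numbers $\tau_i\ge-1$ such that
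\begin{equation}\label{eq:opt}
c=xM,\qquad a=xN,\qquad\text{where}\quad M=\sum_sp_s\,ss^T,\quad N=M+\diag(\tau_i).
\end{equation}
In that case:
\begin{enumerate}
\item[(a)] $s_i\,x_i\cdot xs\ge\lambda_i^2$ whenever $p_s>0$;
\item[(b)] the errors are $d_i=\tau_i\lambda_i>0$, the matrix $N$ is positive definite, $\norm{c_i}<1$, and at least two of the $p_s$ are positive;
\item[(c)] $x$ is the only tuple with $\norm{x_i}\le\lambda_i$ and $\langle x,a\rangle-h(x)=E(\lambda)$.
\end{enumerate}
\end{proposition}

We call $x$ the \emph{certificate} of $c$. The associated measurement is \eqref{eq:J} with $m_s=xs$.

To prove the proposition, note first that $h(x)=1=\norm{xs}$ implies $\norm{xs-2s_ix_i}\le1$, that is,
\begin{equation}\label{eq:flip}
s_i\,x_i\cdot xs\ge\norm{x_i}^2 .
\end{equation}
Suppose that $x,p,\tau$ exist. Then $c\in K$, statement (a) is \eqref{eq:flip}, and averaging it gives $x_i\cdot c_i\ge\lambda_i^2$. Since $a_i=c_i+\tau_ix_i$ is a unit vector,
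\begin{equation}\label{eq:tau}
0\le1-\norm{c_i}^2=\tau_i\bigl(2x_i\cdot c_i+\tau_i\lambda_i^2\bigr).
\end{equation}
The bracket is positive, so $\tau_i\ge0$. Both steps of \eqref{eq:weak} are then equalities, and $c$ is $\lambda$-optimal.

Conversely, let $c$ be $\lambda$-optimal and represent it as in \eqref{eq:K}. The first-order condition for a convex minimum \cite[Theorem 27.4]{Rock} says that the objective has a subgradient $-x$ at $c$ with $x$ normal to $K$ there. This means that $\norm{x_i}\le\lambda_i$ and that both steps of \eqref{eq:weak} are equalities. The first equality gives $x_j=\lambda_j(a_j-c_j)/d_j$ whenever $d_j=\norm{a_j-c_j}>0$. If $x\ne0$ we rescale to $h(x)=1$, and the second equality shows that $m_s=xs$ is a unit vector whenever $p_s>0$.

Assume that $c_i=a_i$ for some $i$. Then $m_s=s_ia_i$ whenever $p_s>0$, so every $c_j$ is a multiple of $a_i$. All tuples $(t_ja_i)_j$ with $|t_j|\le1$ lie in $K$, so optimality forces $c_j=g_{ij}a_i$. For $j\ne i$ the vector $x_j$ is then nonzero and perpendicular to these $m_s$, contradicting \eqref{eq:flip}. Hence all $d_i$ are positive, and \eqref{eq:opt} holds with $\tau_i=d_i/\lambda_i$.

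Since $M\ge0$ and $\tau_i>0$, the matrix $N$ is positive definite. Equation \eqref{eq:tau} gives $\norm{c_i}<1$, which excludes a one-point distribution $p$. This proves (b). Finally, any tuple as in (c) makes the first step of \eqref{eq:weak} an equality at $c$, and so equals $x$. \qed

\subsection{A complete family of uncertainty relations}

For a real positive semidefinite $n\times n$ matrix $X$ put $F(X)=\tr\,(X^{1/2}GX^{1/2})^{1/2}$.

\begin{proposition}\label{prop:gram}
Every $d\in\MUR$ satisfies
\begin{equation}\label{eq:gram}
\sum_i\sqrt{X_{ii}}\;d_i\ \ge\ F(X)-\max_{s\in\Omega}\sqrt{s^TXs}\qquad\text{for all }X\ge0 .
\end{equation}
For each weight there is exactly one $X\ge0$ with $X_{ii}=\lambda_i^2$ for which the right-hand side equals $E(\lambda)$. With $\lambda$ scaled as in Proposition \ref{prop:opt}, it is the Gram matrix of the certificate.
\end{proposition}

Take a polar decomposition $aX^{1/2}=US$, with $U$ a partial isometry, and put $x'=UX^{1/2}$. Then $x'^Tx'\le X$ and $\langle x',a\rangle=\tr S=F(X)$, so \eqref{eq:weak} gives \eqref{eq:gram}. If $X=x^Tx$ for the certificate $x$, then $x=WX^{1/2}$ with $\norm W\le1$. Hence $\langle x,a\rangle=\tr(W^TaX^{1/2})\le F(X)$, and the right-hand side of \eqref{eq:gram} reaches $E(\lambda)$. Conversely, if $X$ reaches $E(\lambda)$, then $x'=x$ by Proposition \ref{prop:opt}(c). The matrix $X-x^Tx$ is then positive semidefinite with zero diagonal, so it vanishes. \qed

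\subsection{The square-root bound}

Diagonal matrices $X$ give a relation in closed form.

\begin{theorem}\label{thm:root}
Let $\lambda$ be a weight with $\norm\lambda=1$, and let $S=(\Lambda G\Lambda)^{1/2}$. Every $d\in\MUR$ satisfies
\begin{equation}\label{eq:root}
\sum_i\lambda_id_i\ \ge\ \tr S-1 .
\end{equation}
The bound is attained if and only if $G$ is invertible and there is a probability distribution $p$ on $\Omega$ with
\begin{equation}\label{eq:cut}
\frac{S_{ij}}{\lambda_i\lambda_j}=\sum_sp_s\,s_is_j\qquad(i\ne j).
\end{equation}
The optimal errors are then $d_i=S_{ii}/\lambda_i-\lambda_i$, and the certificate is $x=a\Lambda S^{-1}\Lambda$.
\end{theorem}

The inequality is \eqref{eq:gram} for $X=\Lambda^2$. If it is attained, the certificate has $x^Tx=\Lambda^2$ by Proposition \ref{prop:gram}. Then $G=N\Lambda^2N$ is invertible and $\Lambda G\Lambda=(\Lambda N\Lambda)^2$. As $N$ is positive definite, $N=\Lambda^{-1}S\Lambda^{-1}$. The off-diagonal entries of this identity give \eqref{eq:cut}, and the diagonal entries give the errors. Conversely, under the stated conditions, $x=a\Lambda S^{-1}\Lambda$ has $x^Tx=\Lambda^2$, so that $\norm{xs}=1$ for all $s$. Proposition \ref{prop:opt} then applies with $N=\Lambda^{-1}S\Lambda^{-1}$. \qed

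For $n=2$, with $g_{12}=\cos\theta$ and $\lambda=(\sin\varphi,\cos\varphi)$, one finds $\tr S=\sqrt{1+\sin\theta\sin2\varphi}$. The left-hand side of \eqref{eq:cut} is $\cos\theta/\tr S\in[-1,1]$, so the bound is always attained. This is the metric error region of \cite{YuOh2014,BB}, and $M_{12}$ is the parameter called $M$ in \cite{BB}. For $G=I_n$ the uniform distribution satisfies \eqref{eq:cut}, and we recover the regions of \cite{RS,CY1}. In general, \eqref{eq:cut} can fail, and other optimal measurements take over.

\section{Metric error region: three observables}\label{sec:three}

\subsection{The optimal bounds}

Let $n=3$, so that $\Omega$ has four elements. For $s,u\in\Omega$ we have $u^T(ss^T-I_3)u=8\delta_{su}-2$. A distribution $p$ on $\Omega$ is therefore recovered from the off-diagonal entries of $M$, or equally of $N$, as
\begin{equation}\label{eq:p}
p_u(N)=\tfrac14\bigl(1+u_1u_2N_{12}+u_1u_3N_{13}+u_2u_3N_{23}\bigr).
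\end{equation}
Conversely, for any symmetric $N$ these four numbers sum to one and reproduce its off-diagonal entries. For $t=(t_s)_{s\in\Omega}$ put $X_t=\Lambda^2-\sum_st_s(ss^T-I_3)$.

\begin{proposition}\label{prop:E3}
For any three targets and any weight,
\begin{equation}\label{eq:E3}
E(\lambda)=\max_t\Bigl[F(X_t)-\Bigl(\norm\lambda^2+2\sum_st_s\Bigr)^{1/2}\Bigr],
\end{equation}
where $t$ runs over the nonnegative vectors with $X_t\ge0$ and at most two nonzero entries. The maximiser is unique.
\end{proposition}

The four matrices $ss^T-I_3$ span the symmetric matrices with zero diagonal, and their only linear relation is that they sum to zero. So every $X$ with diagonal $(\lambda_i^2)$ equals $X_t$ for a unique $t\ge0$ with $\min_st_s=0$, and
\begin{equation}\label{eq:uXu}
u^TX_tu=\norm\lambda^2+2\sum_st_s-8t_u .
\end{equation}
The bracket in \eqref{eq:E3} is thus the right-hand side of \eqref{eq:gram}. For the certificate, \eqref{eq:uXu} shows that $t_u=0$ whenever $p_u>0$, which happens for at least two patterns. The claim now follows from Proposition \ref{prop:gram}. \qed

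\subsection{Classification of the optimal measurements}

The cases of zero, one and two nonzero entries of $t$ correspond to three constructions. For positive definite $G$ and $X$ let
\[
N(X)=X^{-1/2}\bigl(X^{1/2}GX^{1/2}\bigr)^{1/2}X^{-1/2},
\]
which is the unique positive definite solution of $NXN=G$.

\begin{theorem}\label{thm:three}
Let $a_1,a_2,a_3$ be linearly independent. For each weight there is exactly one $\lambda$-optimal tuple. The optimal tuples are precisely those obtained as follows.
\begin{enumerate}
\item[(I)] Choose a weight with $\norm\lambda=1$ and put $X=\Lambda^2$. Require $p_u(N(X))\ge0$ for all $u$.
\item[(II)] Choose $s\in\Omega$, a weight, and $t>0$ with $\norm\lambda^2+2t=1$, such that $X=\Lambda^2-t(ss^T-I_3)$ is positive definite. Require $p_u(N(X))\ge0$ for all $u$, with equality for $u=s$.
\end{enumerate}
In both cases, with $N=N(X)$, the certificate is $x=aN^{-1}$, the probabilities are $p_u(N)$, and the errors are $d_i=\lambda_i(N_{ii}-1)$.
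\begin{enumerate}
\item[(III)] After any permutation and sign changes of the targets, choose $w\in(0,1)$ and $\alpha,\beta>0$ with $\alpha^2+\beta^2=1$. Put $b=wa_1+(1-w)a_2$, $\Delta=\norm{b\times a_3}$, and
\begin{equation}\label{eq:III}
\begin{aligned}
R&=\bigl(\alpha^2\norm b^2+\beta^2+2\alpha\beta\Delta\bigr)^{1/2},&\qquad\mu&=\frac{b\cdot a_3}{R},\\
\delta&=\frac{\alpha\norm b^2+\beta\Delta}{R}-\alpha,&d_3&=\frac{\beta+\alpha\Delta}{R}-\beta .
\end{aligned}
\end{equation}
Let $e,e'$ be the orthonormal pair determined by
\begin{equation}\label{eq:frame}
b=(\alpha+\delta)e+\mu\beta e',\qquad a_3=\mu\alpha e+(\beta+d_3)e',
\end{equation}
and put $c_1=c_2=b-\delta e$ and $c_3=a_3-d_3e'$. Require
\begin{equation}\label{eq:adm}
\delta>0,\qquad\alpha\,(a_1-c_1)\cdot(a_2-c_1)\ \ge\ \beta\delta\,\bigl|(a_1-a_2)\cdot e'\bigr| .
\end{equation}
The weights are the lengths of the certificate vectors
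\begin{equation}\label{eq:xIII}
x_1=\frac{\alpha w}{\delta}(a_1-c_1),\qquad x_2=\frac{\alpha(1-w)}{\delta}(a_2-c_1),\qquad x_3=\beta e' .
\end{equation}
\end{enumerate}
\end{theorem}

We first show that the constructions give optimal tuples. In (I) and (II), $x=aN^{-1}$ has Gram matrix $N^{-1}GN^{-1}=X$. By \eqref{eq:uXu}, $h(x)=1$ and $\norm{xu}=1$ whenever $p_u(N)>0$. Proposition \ref{prop:opt} applies with $\tau_i=N_{ii}-1>-1$.

In (III), let $Y$ be the Gram matrix of $(\alpha b,\beta a_3)$. Then $\sqrt{\det Y}=\alpha\beta\Delta$ and $R^2=\tr Y+2\sqrt{\det Y}$, so the Cayley--Hamilton theorem gives
\begin{equation}\label{eq:sqrtY}
Y^{1/2}=\frac{Y+\alpha\beta\Delta I_2}{R}=
\begin{pmatrix}\alpha(\alpha+\delta)&\alpha\beta\mu\\ \alpha\beta\mu&\beta(\beta+d_3)\end{pmatrix}.
\end{equation}
Thus \eqref{eq:frame} is the polar decomposition $(\alpha b,\beta a_3)=(e,e')Y^{1/2}$, and $e,e'$ are indeed orthonormal. Also $R\ge\norm b$, so $|\mu|\le1$. Since $x_1+x_2=\alpha e$, the patterns $(1,1,\pm1)$ give the unit vectors $\alpha e\pm\beta e'$. Assigning them the probabilities $\frac12(1\pm\mu)$ yields $c=xM$. For the other two patterns, using $x_2\cdot x_3=-x_1\cdot x_3$,
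\[
\norm{x_1-x_2\pm x_3}^2=1-4\,x_1\cdot x_2\pm4\,x_1\cdot x_3 .
\]
Hence $h(x)=1$ exactly when $x_1\cdot x_2\ge|x_1\cdot x_3|$. As $a_1-c_1=\delta e+(1-w)(a_1-a_2)$, this is the second inequality in \eqref{eq:adm}. The vectors $x_1,x_2$ are nonzero because $a_1,a_2$ lie outside the span of $b$ and $a_3$. Finally $\tau_1,\tau_2>0$ and $\tau_3=d_3/\beta>-1$, so Proposition \ref{prop:opt} applies again.

Now let $c$ be $\lambda$-optimal. Its certificate $x$ is unique, and is invertible because $a=xN$ is. This determines $N$, hence $M$ and $c$, which proves uniqueness. Write $x^Tx=X_t$ as in Proposition \ref{prop:E3}. From $G=NX_tN$ we get $N=N(X_t)$, so if $t$ has at most one nonzero entry we are in case (I) or (II).

Otherwise $p$ is supported on exactly two patterns. Two distinct patterns agree, up to an overall sign, in exactly two places, so after relabelling they are $(1,1,\pm1)$. Write their probabilities as $\frac12(1\pm\mu)$. The equations $\norm{x_1+x_2\pm x_3}=1$ give $x_1+x_2=\alpha e$ and $x_3=\beta e'$ with $e,e'$ orthonormal and $\alpha^2+\beta^2=1$. Here $\alpha,\beta>0$ by Proposition \ref{prop:opt}(a). It follows that $c_1=c_2=\alpha e+\mu\beta e'$ and $c_3=\mu\alpha e+\beta e'$. Put
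\[
w=\frac{\tau_2}{\tau_1+\tau_2},\qquad\delta=\frac{\alpha\,\tau_1\tau_2}{\tau_1+\tau_2}>0 .
\]
Then $a_i=c_i+\tau_ix_i$ yields \eqref{eq:frame} and \eqref{eq:xIII}. The last matrix in \eqref{eq:sqrtY} is positive definite, since $\delta,d_3>0$ and $|\mu|\le1$, and by \eqref{eq:frame} its square is $Y$. It therefore equals $Y^{1/2}$, which is \eqref{eq:III}. Lastly, $h(x)=1$ gives \eqref{eq:adm}. Note that this paragraph did not use the linear independence of the targets. \qed

Types (I) and (III) are explicit two-parameter families. Type (II) involves one scalar equation. For given weights its solution is the unique maximiser in \eqref{eq:E3} along a single coordinate axis. In general the three types mix four, three and two sharp measurements, respectively, and in type (III) one output is a copy of another up to sign.

If $a_3$ is perpendicular to $a_1$ and $a_2$, uniqueness makes $t$ invariant under $s_3\mapsto-s_3$. Its nonzero entries then come in pairs, and type (II) cannot occur. Types (I) and (III) reduce to the two charts found in \cite{CY2}.

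\subsection{The least total error}

\begin{corollary}\label{cor:sum}
If the smallest eigenvalue of $G$ is at least $\frac13$, in particular if $|g_{ij}|\le\frac13$ for $i\ne j$, then
\begin{equation}\label{eq:sum}
\min_{d\in\MUR}(d_1+d_2+d_3)=\tr\sqrt G-\sqrt3,
\end{equation}
attained at $d_i=(\sqrt G)_{ii}-1/\sqrt3$. In neither condition can the constant $\frac13$ be improved.
\end{corollary}

For $\lambda_i=1/\sqrt3$ we have $N(\Lambda^2)=\sqrt{3G}$. Let $\xi_1\le\xi_2\le\xi_3$ be the eigenvalues of this matrix $N$, so that $\sum_k\xi_k^2=9$ and $\xi_1\ge1$. Then
\[
8p_u(N)=2+u^TNu-\tr N\ \ge\ 2+2\xi_1-(\xi_2+\xi_3)\ \ge\ 2+2\xi_1-\sqrt{2(9-\xi_1^2)}\ \ge\ 0,
\]
and Theorem \ref{thm:root} applies. The condition on the $g_{ij}$ implies the eigenvalue condition by Gershgorin's theorem. If instead all $g_{ij}$ with $i\neq j$ equal $g\in(-\frac12,-\frac13)$, the smallest eigenvalue is $1+2g$, and $N_{ij}=(\sqrt{1+2g}-\sqrt{1-g})/\sqrt3<-\frac13$. Then $p_{(1,1,1)}(N)<0$ and \eqref{eq:sum} fails. \qed

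In this last example the maximiser $t$ is nonzero and invariant under permutations of the targets. Having at most two nonzero entries, it is supported on $(1,1,1)$. So type (II) does occur.

\section{Metric error region: coplanar observables}\label{sec:plane}

\subsection{A polygon construction}

We identify the plane with $\C$, so that $z\cdot z'=\operatorname{Re}(\bar zz')$. Let $r\ge2$, and choose angles $\varphi_k=\varphi_{k+r}>0$, $k\in\Z$, with $\varphi_1+\dots+\varphi_r=\pi/2$. Define $\omega_k$, up to a common additive constant, and then $\nu_k$ and $y_k$, by
\begin{equation}\label{eq:omega}
\omega_{k+1}-\omega_k=\varphi_k+\varphi_{k+1},\qquad\nu_k=\ee^{\ii(\omega_k+\varphi_k)},\qquad y_k=\sin\varphi_k\,\ee^{\ii\omega_k}=\frac{\nu_k-\nu_{k-1}}{2\ii}.
\end{equation}
Since $\nu_{k+r}=-\nu_k$, telescoping gives
\begin{equation}\label{eq:tele}
y_{l+1}+\dots+y_{l+r}=\ii\nu_l .
\end{equation}
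The $y_k$ are in anticlockwise order, so the last maximum in \eqref{eq:h} is attained on one of these sums. Hence $h(y_1,\dots,y_r)=1$. Witnesses of this form, built from a polygon inscribed in the unit circle, are used in \cite{Yoshino} to prove that coplanar unbiased observables are compatible exactly when $\mathrm{conv}\{\pm c_j\}$ has perimeter at most $4$.

Now let $b_k=-b_{k+r}$ be complex numbers, and write $b_k\ee^{-\ii\omega_k}=u_k+\ii v_k$. If
\begin{equation}\label{eq:close}
\sum_{k=1}^rv_k\sin\varphi_k=0,
\end{equation}
there is a unique $r$-periodic sequence $\eta_k$ with
\begin{equation}\label{eq:eta}
\eta_k-\eta_{k-1}=2v_k\sin\varphi_k,\qquad\sum_{k=1}^r(\eta_k+\eta_{k-1})\tan\varphi_k=2 .
\end{equation}
Indeed, the first equation fixes $\eta$ up to a constant, and the second fixes the constant. We set
\begin{equation}\label{eq:dqp}
\delta_k=u_k-\frac{\eta_k+\eta_{k-1}}{2\cos\varphi_k},\qquad q_k=b_k-\delta_k\ee^{\ii\omega_k},\qquad p_k=\tfrac12(q_{k+1}-q_k)\cdot\ii\nu_k .
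\end{equation}

\begin{lemma}\label{lem:poly}
Real $r$-periodic sequences $\delta_k,p_k$ satisfy
\begin{equation}\label{eq:rep}
q_k:=b_k-\delta_k\ee^{\ii\omega_k}=\sum_{l=k-r}^{k-1}p_l\,\ii\nu_l\quad(k\in\Z),\qquad\sum_{l=1}^rp_l=1,
\end{equation}
if and only if \eqref{eq:close} holds and they are given by \eqref{eq:eta} and \eqref{eq:dqp}.
\end{lemma}

As $q_{k-r}=-q_k$, the first part of \eqref{eq:rep} is equivalent to $q_{k+1}-q_k=2p_k\ii\nu_k$ for all $k$. This means that $p_k$ is as in \eqref{eq:dqp} and that $q_k\cdot\nu_k$ and $q_{k+1}\cdot\nu_k$ have a common value $\eta_k$. Written out, the latter condition is
\[
\eta_k=(u_k-\delta_k)\cos\varphi_k+v_k\sin\varphi_k,\qquad\eta_{k-1}=(u_k-\delta_k)\cos\varphi_k-v_k\sin\varphi_k .
\]
These equations are equivalent to the first equation of \eqref{eq:eta} together with the formula for $\delta_k$, and periodicity of $\eta$ is \eqref{eq:close}. When they hold, \eqref{eq:tele} gives
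\[
\sum_{l=1}^rp_l=\sum_{k=1}^ry_k\cdot q_k=\tfrac12\sum_{k=1}^r(\eta_k+\eta_{k-1})\tan\varphi_k,
\]
so the two normalisation conditions agree. \qed

\subsection{Specification of all optimal measurements}

Let $V=\C$. After reordering the targets and relabelling outcomes, $a_j=\ee^{\ii\theta_j}$ with $\theta_1<\dots<\theta_n<\theta_1+\pi$. We put $\theta_{j+n}=\theta_j+\pi$, and extend all tuples and sign patterns to $j\in\Z$ so that they change sign under $j\mapsto j+n$. Choose the following data:
\begin{enumerate}
\item a division of $\Z$ into consecutive nonempty intervals $B_k$, called blocks, with $B_{k+r}=B_k+n$ for some $2\le r\le n$;
\item numbers $w_j=w_{j+n}>0$ that sum to one over each block;
\item angles $\varphi_k$ as above.
\end{enumerate}
There are finitely many divisions, up to the numbering of the blocks, and each carries $n-1$ real parameters. Put $b_k=\sum_{j\in B_k}w_ja_j$. Fix the constant in $\omega_k$ by requiring $\sum_{k=1}^r\sin\varphi_k\,b_k\ee^{-\ii\omega_k}$ to be real and positive, discarding the data if this sum vanishes. Then \eqref{eq:close} holds, and we define
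\begin{equation}\label{eq:cx}
c_j=q_k,\qquad x_j=\frac{w_j\sin\varphi_k}{\delta_k}\,(a_j-q_k)\qquad(j\in B_k).
\end{equation}
Call the data \emph{admissible} if all $\delta_k$ and $p_k$ are positive and $h(x)\le1$.

\begin{theorem}\label{thm:plane}
For any number of coplanar targets, the optimal tuples are precisely the tuples \eqref{eq:cx} obtained from admissible data. The errors are $d_j=|a_j-q_k|$ for $j\in B_k$, and the weights are $\lambda_j=|x_j|$; every weight arises in this way up to a positive factor. The joint measurement measures $\Gamma(\ii\nu_l)$ with probability $p_l$, $l=1,\dots,r$, and reports the result for the targets indexed by $B_{l+1}\cup\dots\cup B_{l+r}$.
\end{theorem}

For admissible data we have $\sum_{j\in B_k}x_j=y_k$. Let $s^{(l)}$ be the pattern equal to $+1$ on $B_{l+1}\cup\dots\cup B_{l+r}$. By \eqref{eq:tele}, $xs^{(l)}=\ii\nu_l$, so $h(x)=1$. Lemma \ref{lem:poly} says that the $p_l$ form a probability distribution on these patterns and that $c=xM$. It also exhibits $q_k$ as a proper convex combination of distinct unit vectors, so that $|q_k|<1$ and $x_j\ne0$. Since $a_j-c_j$ is a positive multiple of $x_j$, Proposition \ref{prop:opt} shows that $c$ is optimal. The converse is proved in Appendix \ref{app:plane}.

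\subsection{The polygon bound and the trine}

When every block is a single index we have $x=y$, and the condition $h(x)\le1$ holds automatically.

\begin{corollary}\label{cor:poly}
For coplanar targets and any positive angles with $\varphi_1+\dots+\varphi_n=\pi/2$, every $d\in\MUR$ satisfies
\begin{equation}\label{eq:polybound}
\sum_{j=1}^nd_j\sin\varphi_j\ \ge\ \Bigl|\sum_{j=1}^n\sin\varphi_j\,\ee^{\ii(\theta_j-\omega_j)}\Bigr|-1 .
\end{equation}
The bound is attained whenever the numbers $\delta_j,p_j$ computed from $b_j=a_j$ are positive. For the trine, $\theta_j=j\pi/3$, the inequalities \eqref{eq:polybound} describe the error region completely.
\end{corollary}

The inequality is \eqref{eq:weak} for $x=y$, and its attainment is a case of Theorem \ref{thm:plane}. For the trine it remains to exclude optimal tuples with $r=2$. By symmetry we may take the blocks to be $\{1,2\}$ and $\{3\}$. The last paragraph of the proof of Theorem \ref{thm:three} then shows that \eqref{eq:III}--\eqref{eq:adm} hold. Here $a_2-a_1=a_3$, $b\cdot a_3=\frac12-w=\mu R$ and $a_3\cdot e=\mu\alpha$, so
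\[
(a_1-c_1)\cdot(a_2-c_1)=\bigl(\delta e-(1-w)a_3\bigr)\cdot\bigl(\delta e+wa_3\bigr)=\delta^2-2\alpha\delta\mu^2R-w(1-w)<\delta^2 .
\]
Condition \eqref{eq:adm} would thus require $\alpha\delta>\beta\,a_3\cdot e'=\beta(\beta+d_3)$. But \eqref{eq:III} and $R\ge\norm b\ge\norm b^2$ give
\[
\alpha\delta-\beta(\beta+d_3)=\frac{\alpha^2\norm b^2-\beta^2}{R}-\alpha^2<0,
\]
a contradiction. \qed

With equal angles $\varphi_j$, \eqref{eq:polybound} becomes a bound on the total error:
\begin{equation}
\sum_{j=1}^nd_j\ \ge\ \Bigl|\sum_{j=1}^n\ee^{\ii(\theta_j-j\pi/n)}\Bigr|-\frac1{\sin(\pi/2n)} .
\end{equation}
For the trine the least total error is exactly $1$. Adding the optimal bounds for its three pairs gives only $3(\sqrt3-1)/(2\sqrt2)\approx0.78$.

\subsection{Leaving the plane}

For four or more qubit observables $G$ is singular, so \eqref{eq:root} is never attained. A tight closed-form bound results if the polygon is replaced by a prism. Let $V$ be three-dimensional, and denote the targets by $a_1,\dots,a_r,a_*$, where $r=n-1\ge2$. For angles $\varphi_k$ as above and $\chi\in(0,\pi/2)$, define vectors in $\C\oplus\R$ by
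\[
x_k=(y_k\cos\chi,\,0),\qquad x_*=(0,\,\sin\chi).
\]
Every weight is proportional to the lengths of such a tuple, because $\sum_{k\le r}\arcsin(\lambda_k/\kappa)=\pi/2$ has a solution $\kappa$. By polar decomposition we can identify $V$ isometrically with $\C\oplus\R$ in such a way that the $3\times3$ matrix $ax^T$ is positive semidefinite. In these coordinates write $a_k=(b_k\cos\chi,\zeta_k)$ for $1\le k\le r$, and put $b_{k+r}=-b_k$, $\zeta_{k+r}=-\zeta_k$. Symmetry of $ax^T$ implies \eqref{eq:close}, so $\delta_k$ and $p_k$ are defined by \eqref{eq:dqp}.

\begin{proposition}\label{prop:prism}
Every $d\in\MUR$ satisfies
\begin{equation}\label{eq:prism}
d_*\sin\chi+\cos\chi\sum_{k=1}^rd_k\sin\varphi_k\ \ge\ \norm{ax^T}_1-1,
\end{equation}
where $\norm\cdot_1$ is the trace norm. The bound is attained if $\delta_k\ge0$ and $|\zeta_{k+1}-\zeta_k|\le2p_k\sin\chi$ for all $k$. For every $n\ge3$ and every weight, these conditions hold on a nonempty open set of $n$-tuples of unit Bloch vectors.
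\end{proposition}

The proof is given in Appendix \ref{app:prism}.

\section{Calibration error region}\label{sec:cal}

Following \cite{BB}, we measure the preparation uncertainty of $A_i$ in a state $\rho$ by $1-|\tr\rho A_i|$. Let $\PUR$ be the set of $d$ that dominate the tuple of these uncertainties for some state. Each state defines a vector $m\in V$ with $\norm m\le1$ through $\tr\rho\,\Gamma(v)=v\cdot m$, and each unit vector $m$ arises from an eigenstate of $\Gamma(m)$. Hence
\[
\PUR=\bigl\{d:\ \text{there is a unit vector }m\text{ with }d_i\ge1-|a_i\cdot m|\text{ for all }i\bigr\}.
\]
It is known that for projective measurements the error region lies in the convex hull of the preparation uncertainty region, and that the convex hull cannot be omitted in general \cite{WF}. In the present setting we can say exactly when it is needed.

\begin{theorem}\label{thm:cal}
The region $\MUR_{\rm cal}$ is the convex hull of $\PUR$. It consists of those $d$ for which
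\begin{equation}\label{eq:cal}
\sum_i\lambda_i(1-d_i)\ \le\ H(\lambda):=\max_{s\in\Omega}\Bigl\|\sum_is_i\lambda_ia_i\Bigr\|\qquad\text{for all weights }\lambda .
\end{equation}
Moreover, $\MUR_{\rm cal}=\PUR$ if and only if there is a pattern $s$ with $s_is_jg_{ij}\ge0$ for all $i,j$.
\end{theorem}

By Lemma \ref{lem:red}, $\MUR_{\rm cal}$ consists of the $d$ with $d_i\ge1-a_i\cdot c_i$ for some $c\in K$. This set is closed and convex, and \eqref{eq:h} gives \eqref{eq:cal}. For $c$ as in \eqref{eq:K} we have $1-a_i\cdot c_i\ge\sum_sp_s(1-|a_i\cdot m_s|)$, so the region lies in the convex hull of $\PUR$. It contains $\PUR$ because all tuples $c_i=\pm m$ belong to $K$.

Suppose that, after relabelling outcomes, all $g_{ij}\ge0$. Then $H(\lambda)=\norm{a\lambda}$. The inequalities \eqref{eq:cal} therefore describe the closed convex set of all $d$ with $d_i\ge1-a_i\cdot m$ for some $\norm m\le1$, and this set lies in $\PUR$.

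Conversely, suppose that $\PUR$ is convex. Put $Q_s=(s_is_jg_{ij})$, so that $H(\lambda)^2=\max_s\lambda^TQ_s\lambda$. For a weight $\lambda$, the unit vectors maximising $\sum_i\lambda_i|a_i\cdot m|$ are $m=\pm a\Lambda s/H(\lambda)$ with $s$ a maximising pattern, and for them $|a_i\cdot m|=(Q_s\lambda)_i/H(\lambda)$. The minimisers of $\sum_i\lambda_id_i$ on $\PUR$ thus form a finite set. Being convex, this set is a single point. Hence $Q_s\lambda=Q_{s'}\lambda$ for any two maximising patterns.

If $Q_s\ne Q_{s'}$, their difference is symmetric and traceless, so its kernel has codimension at least two. Removing these finitely many kernels from $(0,\infty)^n$ leaves a connected dense set. On it the maximising matrix is unique, hence locally constant, hence equal to a fixed $Q_s$. By continuity $\lambda^T(Q_s-Q_{s'})\lambda\ge0$ for all $s'$ and all $\lambda\in[0,\infty)^n$. Choosing $\lambda$ supported on $\{i,j\}$ gives $s_is_jg_{ij}=|g_{ij}|$. \qed

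Every pair satisfies the sign condition. This is why a single sharp measurement along an intermediate axis suffices for the calibration tradeoff in \cite{BB}. A triple satisfies it exactly when $g_{12}g_{13}g_{23}\ge0$. For all other triples, including the trine, some joint measurement has calibration errors that the uncertainties of no state can match.

\section{Testing the relations}\label{sec:test}

Each optimal measurement found above is a random choice among sharp measurements: one selects $s$ with probability $p_s$, measures $\Gamma(xs)$, and multiplies $s$ by the result. Schemes of this kind were proposed in \cite{YuOh2014,Yu3} and realised for pairs with a trapped ion \cite{Xiong}. By Proposition \ref{prop:opt}(a), the patterns $\pm s$ in use label distinct cells of the arrangement of the $n$ planes perpendicular to the $x_i$. In $\R^3$ there are at most $n^2-n+2$ such cells. A qubit device therefore needs at most $1+n(n-1)/2$ settings out of the $2^{n-1}$ possible ones.

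The certificate also supplies the test states. For an optimal qubit device, the worst-case error for $A_i$ occurs on the pure states with Bloch vectors $\pm x_i/\lambda_i$. For an arbitrary device, half the difference of $\tr\rho(A_i-C_i)$ between these two states is $x_i\cdot(a_i-c_i)/\lambda_i$, with $c$ as in Lemma \ref{lem:red}. So \eqref{eq:weak} already constrains the deviations observed on these $2n$ inputs, and it can be checked by a direct comparison of outcome statistics.

\section{Concluding discussion}\label{sec:disc}

We have extended the characterisation of qubit error regions in \cite{YuOh2014,BB} from pairs to all triples and to all finite coplanar families, without the orthogonality assumed in \cite{RS,CY1,CY2}. The solution also explains why the pair case is simple. There the error vectors $a_i-c_i$ of an optimal measurement are always perpendicular. For $n$ linearly independent targets, perpendicular error vectors would require the outputs to have the correlations \eqref{eq:cut}. Two signs can have any correlation in $[-1,1]$, but three signs are subject to the four inequalities $p_u\ge0$. Types (II) and (III) appear when one or two of these classical constraints become binding.

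For the calibration error, the agreement between measurement and preparation uncertainty is decided by the signs of the overlaps alone. It holds for all pairs and first fails for triples.

Some questions remain open. The type (II) part of the boundary is given through one scalar equation, which we have not solved in closed form. For four or more non-coplanar qubit observables, Proposition \ref{prop:gram} determines the metric region only variationally, and Proposition \ref{prop:prism} evaluates it on an open set of targets but not everywhere. Finally, the proof of Proposition \ref{prop:opt} relies on the sharpness of the targets, so unsharp or biased targets call for a separate analysis.

\appendix

\section{Necessity in Theorem \ref{thm:plane}}\label{app:plane}

Let $c$ be $\lambda$-optimal, with $x,p,\tau$ as in Proposition \ref{prop:opt}. By part (a) of that proposition, $s_j$ is the sign of $x_j\cdot xs\neq0$ whenever $p_s>0$. The unit vectors $\pm xs$ with $p_s>0$ are therefore distinct. List them anticlockwise as $\ii\nu_l$, with $\nu_{l+r}=-\nu_l$, and let $p_l=p_{l+r}>0$ be the corresponding probabilities. By part (b), $r\ge2$. Define $\omega_k$ and $\varphi_k$ so that $\omega_k-\varphi_k$ and $\omega_k+\varphi_k$ are the successive arguments of $\nu_{k-1}$ and $\nu_k$. They satisfy \eqref{eq:omega}.

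No $x_j$ is parallel to any $\nu_l$. For the moment read $j$ modulo $2n$ and $k$ modulo $2r$, and let $B_k$ be the set of $j$ for which $x_j$ lies in the open sector between $\nu_{k-1}$ and $\nu_k$. Then $x_j\cdot\ii\nu_l>0$ exactly for $j\in B_{l+1}\cup\dots\cup B_{l+r}$, so $\ii\nu_l$ is the sum of these $x_j$. Subtracting consecutive such identities gives $\sum_{j\in B_k}x_j=y_k$. In particular, no $B_k$ is empty. The equation $c=xM$ reads
\[
c_j=q_k:=\sum_{l=k-r}^{k-1}p_l\,\ii\nu_l\qquad(j\in B_k).
\]
Put $T_k=\sum_{j\in B_k}\tau_j^{-1}$ and $w_j=(\tau_jT_k)^{-1}$ for $j\in B_k$. From $a_j=q_k+\tau_jx_j$ we obtain $b_k=q_k+\delta_k\ee^{\ii\omega_k}$ with $\delta_k=\sin\varphi_k/T_k>0$, as well as the formula for $x_j$ in \eqref{eq:cx}. Lemma \ref{lem:poly} now gives \eqref{eq:close}--\eqref{eq:dqp}. The sum $\sum_{k=1}^r\sin\varphi_k\,b_k\ee^{-\ii\omega_k}$ is real by \eqref{eq:close}, and equals $1+\sum_{k=1}^r\delta_k\sin\varphi_k>0$.

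It remains to show that the $B_k$ are consecutive intervals. Let $P$ be the Minkowski sum of the segments $[-p_l\ii\nu_l,p_l\ii\nu_l]$, $l=1,\dots,r$. This centrally symmetric polygon lies in the open unit disc, because $\sum_lp_l=1$ and the segments are not all parallel. For $j\in B_k$, the point $q_k$ maximises $x_j\cdot z$ over $z\in P$. Since $a_j-q_k$ is a positive multiple of $x_j$, it follows that $c_j=\Pi(a_j)$, where $\Pi$ is the nearest-point map onto $P$.

The vector $\ee^{\ii\theta}-\Pi(\ee^{\ii\theta})$ has positive scalar product with $\ee^{\ii\theta}$. It therefore has a unique argument $\gamma(\theta)$ with $|\gamma(\theta)-\theta|<\pi/2$. The function $\gamma$ is continuous and satisfies $\gamma(\theta+\pi)=\gamma(\theta)+\pi$. Moreover, $\gamma(\theta)=\omega$ holds exactly when $|\theta-\omega|<\pi/2$ and $\sin(\theta-\omega)=z\cdot\ii\ee^{\ii\omega}$ for some $z$ in the face of $P$ with outer normal $\ee^{\ii\omega}$. That face is a point or a segment, so every level set of $\gamma$ is an interval. A continuous function on $\R$ with this property is monotone, and here it must be nondecreasing. As $\gamma(\theta_j)$ is an argument of $x_j$, the sets $B_k$ lift to the consecutive intervals $\{j\in\Z:|\gamma(\theta_j)-\omega_k|<\varphi_k\}$, which satisfy $B_{k+r}=B_k+n$. The data are admissible and reproduce $c$ and $x$. \qed

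\section{Proof of Proposition \ref{prop:prism}}\label{app:prism}

Since $h(y)=1$, we have $h(x)^2=\cos^2\chi+\sin^2\chi=1$. In the chosen coordinates $\langle x,a\rangle=\tr(ax^T)=\norm{ax^T}_1$, so \eqref{eq:weak} gives \eqref{eq:prism}.

Write $a_*=(b_*,\zeta_*)$. Comparing the last row and the last column of the positive semidefinite matrix $ax^T$ gives
\begin{equation}\label{eq:torque}
b_*\sin\chi=\cos\chi\sum_{k=1}^r\zeta_ky_k,\qquad\zeta_*\ge0 .
\end{equation}
Put $p'_l=(\zeta_{l+1}-\zeta_l)/(2\sin\chi)$. Take the patterns $s^{(l)}$, $l=1,\dots,r$, of Section \ref{sec:plane} for single-index blocks, and extend each by $s_*=\pm1$. The extended patterns give the unit vectors $xs=(\ii\nu_l\cos\chi,\pm\sin\chi)$. Assign them the probabilities $\frac12(p_l\pm p'_l)$, which are nonnegative by assumption and sum to one by Lemma \ref{lem:poly}. For $c=xM$ the same lemma gives
\[
c_k=\sum_{l=k-r}^{k-1}\bigl(p_l\,\ii\nu_l\cos\chi,\ p'_l\sin\chi\bigr)=(q_k\cos\chi,\ \zeta_k).
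\]
Summation by parts gives $\sum_{l=1}^r(\zeta_{l+1}-\zeta_l)\,\ii\nu_l=2\sum_{k=1}^r\zeta_ky_k$. Together with \eqref{eq:torque} this yields
\[
c_*=\sum_{l=1}^r\bigl(p'_l\,\ii\nu_l\cos\chi,\ p_l\sin\chi\bigr)=(b_*,\ \sin\chi).
\]
Thus \eqref{eq:opt} holds with $\tau_k=\delta_k/\sin\varphi_k\ge0$ and $\tau_*=\zeta_*/\sin\chi-1\ge-1$, and the bound is attained.

Finally, consider the targets $a_i=x_i/\norm{x_i}$. For them $ax^T$ is positive definite, $\zeta_k=v_k=0$, and $\eta_k$ is a positive constant $\eta$. Hence
\[
p_k=\tfrac12\eta(\tan\varphi_k+\tan\varphi_{k+1})>0,\qquad\delta_k=\frac1{\cos\chi}-|q_k|>0,
\]
so all the required inequalities are strict. The orthogonal factor in the polar decomposition of an invertible matrix depends continuously on the matrix. The inequalities therefore persist in a neighbourhood of these targets. \qed

\end{document}
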